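\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\w{\mathcal W}
\def\E{\mathcal E}
\def\V{\mathcal V}
\def\F{\mathcal F}
\def\K{\mathcal K}
\def\U{\mathcal U}
\def\R{\mathbb R}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\N{\mathbb N}
\def\T{\mathbb T}
\def\PP{\mathbb P}
\def\Id{\mathrm{Id}}
\def\dist{\mathrm{dist}}
\def\e{\varepsilon}
\def\Ci{C^\infty}

\begin{document}

\title[Center foliation rigidity from $C^1$ regularity]{Center foliation rigidity from $C^1$ regularity for partially hyperbolic toral diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a small perturbation of a partially hyperbolic toral automorphism $L$ with dense center leaves. We do not assume that $L$ is diagonalizable. We prove that if the center foliation of $f$ is $C^1$, then $f$ is $C^{1+\alpha}$ leaf conjugate to $L$. For irreducible $L$ the leaf conjugacy is, moreover, $C^\infty$ along the stable and unstable foliations and as smooth as the individual center leaves. For reducible $L$ the same holds above an explicit regularity threshold, which for ergodic $L$ is optimal in the range $r\ge 1$. Under the same assumptions, any topological conjugacy to an ergodic $L$ is $C^\infty$. For symplectic perturbations this last statement needs no assumption on the center foliation.
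\end{abstract}

\maketitle

\section{Introduction and statements of results}

Toral automorphisms with some, but not all, eigenvalues on the unit circle are basic examples of partially hyperbolic systems. Their center leaves are often dense, and most of what is known about their perturbations concerns two-dimensional center \cite{RH,AV,AU}. Gogolev, Kalinin, and Sadovskaya \cite{GKS} found that density of the center leaves is itself a source of rigidity: a perturbation with a sufficiently smooth center foliation is smoothly leaf conjugate to the linear map. The smoothness they require grows with the spread of the Lyapunov exponents. In this paper we show that $C^1$ suffices for irreducible automorphisms, and we find the threshold for all ergodic ones.

Let $L\in GL(d,\Z)$. We write $E^s$, $E^c$, and $E^u$ for the sums of its generalized eigenspaces with eigenvalues inside, on, and outside the unit circle. We call $L$ {\em partially hyperbolic} if all three are nontrivial, and say that it has {\em dense center foliation} if $E^c$ projects to a dense subset of $\T^d$. The latter is automatic if $L$ is {\em irreducible}, that is, if its characteristic polynomial is irreducible over $\Q$.

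Any $\Ci$ diffeomorphism $f$ which is $C^1$ close to $L$ has an invariant splitting $\E^s\oplus\E^c\oplus\E^u$ and invariant foliations $\w^s$, $\w^c$, $\w^u$, $\w^{cs}$, $\w^{cu}$ \cite{HPS}. It is also {\em leaf conjugate} to $L$: some homeomorphism of $\T^d$ takes $\w^c$ to the linear center foliation and intertwines the actions of $f$ and $L$ on the leaves. A foliation is $C^r$ if it has $C^r$ foliation charts. It has {\em uniformly $C^q$ leaves} if its local leaves form a continuous family of submanifolds which is bounded in the $C^q$ topology. The second property gives no transverse regularity.

Let $1<\rho_1<\dots<\rho_\ell$ be the moduli of the unstable eigenvalues of $L$. For an irreducible factor $p$ of the characteristic polynomial, let $\rho(p)$ be the largest modulus of its roots. We define
\begin{equation}\label{kappa}
\rho_*=\max\,\{\rho_1,\ \min\nolimits_p\rho(p)\}\qquad\text{and}\qquad \kappa(L)=\log\rho_\ell\,/\log\rho_* .
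\end{equation}
Thus $\kappa(L)=1$ for every irreducible $L$. If the center foliation is dense, then each $p$ has a root on the unit circle, so its set of roots is invariant under $z\mapsto 1/z$. Hence $\kappa(L^{-1})=\kappa(L)$.

\begin{theorem}[Smooth leaf conjugacy]\label{main}
Let $L$ be a partially hyperbolic automorphism of $\T^d$ with dense center foliation, and let $f$ be a $\Ci$ diffeomorphism sufficiently $C^1$ close to $L$. Suppose that $\w^c$ is a $C^1$ foliation.
\begin{enumerate}
\item Then $f$ is leaf conjugate to $L$ by a $C^{1+\alpha}$ diffeomorphism $h$, where $\alpha=\alpha(L)>0$.
\item Suppose in addition that $\kappa(L)=1$, or that $\w^c$ is $C^r$ for some $r>\kappa(L)$. Then $h$ is uniformly $\Ci$ along $\w^s$ and $\w^u$. If $\w^c$ has uniformly $C^q$ leaves, $q\in(1,\infty]\setminus\N$, then $h$ is a $C^q$ diffeomorphism.
\end{enumerate}
\end{theorem}

The required closeness depends only on $L$. The corresponding result in \cite[Theorem 1.1 and Remark 1.2]{GKS} assumes that $L$ is diagonalizable and that $\w^c$ is $C^r$ with
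$$
r>r(L)=\log\rho_\ell\,/\log\rho_1\ \ge\ \kappa(L).
$$
For an irreducible $L$, Theorem \ref{main} says that a $C^1$ center foliation with uniformly $\Ci$ leaves is linearized by a $\Ci$ leaf conjugacy. For any finite $q$, the center leaves are uniformly $C^q$ once $f$ is close enough to $L$ in $C^1$ \cite{HPS}. For such $f$ the sole assumption that $\w^c$ is $C^1$ gives a $C^q$ leaf conjugacy.

The next proposition shows that the regularity assumptions are needed.

\begin{proposition}[Sharpness]\label{sharp} $\;$
\begin{itemize}
\item[(a)] Let $L$ be ergodic, with dense center foliation and $\kappa(L)>1$. There are volume-preserving $f$ arbitrarily $\Ci$ close to $L$ such that $\w^c$ is $C^r$ for all $r<\kappa(L)$ and has uniformly $\Ci$ leaves, but $f$ is not $\Ci$ leaf conjugate to $L$.
\item[(b)] There is $L$ with dense center foliation and $\kappa(L)=1$ which has arbitrarily $\Ci$ small perturbations with a Lipschitz center foliation and no $C^1$ leaf conjugacy to $L$.
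\item[(c)] The same $L$ has arbitrarily $\Ci$ small perturbations with a $C^1$ center foliation whose leaves are not $\Ci$.
\end{itemize}
\end{proposition}

\begin{remark}
The automorphism in (b) and (c) is not ergodic. For irreducible $L$ we do not know whether a $C^1$ center foliation must have $\Ci$ leaves, or whether Lipschitz regularity suffices in Theorem \ref{main}. We also do not treat the endpoint $r=\kappa(L)>1$.
\end{remark}

When $f$ is conjugate to $L$, no assumption on the leaves is needed.

\begin{theorem}[Smoothness of topological conjugacy]\label{conj}
Let $L$ be an ergodic partially hyperbolic automorphism with dense center foliation, and let $f$ be a $\Ci$ diffeomorphism sufficiently $C^1$ close to $L$. Suppose that $\w^c$ is $C^r$, where $r>\kappa(L)$ or $r=\kappa(L)=1$. Then any topological conjugacy between $f$ and $L$ is a $\Ci$ diffeomorphism.
\end{theorem}

\begin{corollary}\label{symp}
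Let $L$ be as in Theorem \ref{conj}, and let $f$ be a $\Ci$ diffeomorphism sufficiently $C^1$ close to $L$ which preserves a $\Ci$ symplectic form. Then any topological conjugacy between $f$ and $L$ is a $\Ci$ diffeomorphism.
\end{corollary}

These statements strengthen \cite[Theorem 1.3 and Corollary 1.5]{GKS}. There the conjugacy is assumed to be bi-H\"older, and the theorem also requires that $f$ preserves volume and that $r>r(L)$.

For an irreducible $L\in SL(d,\Z)$ with $\dim E^c=2$, every non-accessible $C^{22}$-small volume-preserving perturbation is topologically conjugate to $L$ \cite{RH,AU,P}. So by Theorem \ref{conj}, a $C^{22}$-small volume-preserving $\Ci$ perturbation with $C^1$ center foliation is either accessible or $\Ci$ conjugate to $L$.

Two later works are close to ours. Kalinin and Sadovskaya \cite{KS25} proved an analog of the results of \cite{GKS} for weak foliations of hyperbolic automorphisms, with a threshold of the same type as $r(L)$. Kalinin, Sadovskaya, and Wang \cite{KSW} showed, without any closeness assumption, that a $C^{1+\alpha}$ conjugacy to a very weakly irreducible ergodic $L$ is $\Ci$. For ergodic $L$ with dense center foliation, very weak irreducibility means exactly that $\kappa(L)=1$. Their proof uses a true conjugacy to obtain exponential mixing, which is not available in Theorem \ref{main}.

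As in \cite{GKS}, we study center holonomies in normal form coordinates. Below the regularity $r(L)$, however, the holonomies need not preserve the normal forms, so the main tool of \cite{GKS} does not apply. We use instead an action of $\Z^d$ on the unstable leaves, the invariance principle \cite{Le,AV}, and a homological lemma on invariant functions. Our treatment of higher dimensional Lyapunov spaces by invariant flags and conformal structures follows the idea of amenable reduction \cite{Z,KS13}. This idea also appears in the recent work of Wang on periodic data rigidity \cite{W}.

\vskip.2cm
\noindent{\bf Structure of the paper.} Section \ref{prelim} contains preliminaries on the leaf conjugacy and normal forms. The two parts of Theorem \ref{main} are proved in Sections \ref{P1} and \ref{P2}. In Section \ref{Pconj} we prove Theorem \ref{conj} and Corollary \ref{symp}, and in Section \ref{Psharp} we give the examples.

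\section{Translations along the leaves and normal forms}\label{prelim}

We use the same notation for objects on $\T^d$ and their lifts to $\R^d$, and write $x=x_s+x_c+x_u$. Terms $o(n)$ are uniform in the base point.

A linear map $M$ with all eigenvalues of modulus one factors as $M=SU=US$, where $U$ is unipotent and $S$ is an isometry for some inner product. Since $U^nv$ is polynomial in $n$, we have
\begin{equation}\label{distal}
\inf\nolimits_{n\in\Z}|M^nv|>0\quad\text{for every } v\neq0 .
\end{equation}

\subsection{The leaf conjugacy}
We write $f=L+F$, where $F$ is periodic and $C^1$ small, and set
$$
\pi_u(x)=x_u+\sum_{k\ge0}L^{-k-1}F_u(f^kx),\qquad \pi_s(x)=x_s-\sum_{k\ge1}L^{k-1}F_s(f^{-k}x).
$$
Then $\pi=\pi_s+\pi_u$ satisfies $\pi\circ f=L\circ\pi$. The map in Theorem \ref{main} is
$$h(x)=\pi(x)+x_c.$$
The following facts are standard, see \cite{HPS} and \cite[Section 5.1]{GKS}. The map $h$ is a bi-H\"older leaf conjugacy. The center leaves are the fibers of $\pi$, and they are graphs over $E^c$. The leaves of $\w^{cs}$ are uniformly $C^2$, and $\pi_u$ is constant on them. Also, $\pi_u$ maps each unstable leaf homeomorphically onto $E^u$. The symmetric statements hold for $\pi_s$.

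For $v\in E^c$ we set $T_v(x)=h^{-1}(h(x)+v)$, and we let $\phi=h^{-1}\circ L\circ h$. The action $T$ on $\T^d$ is minimal. Its only invariant probability measure is $\nu=h^{-1}_*(\mathrm{Leb})$, which is also $\phi$-invariant.

The maps $f$ and $\phi$ differ by a drift along the center: $f(x)=T_{F_c(x)}\phi(x)$. Let
$$
\K_n=\Big\{\sum\nolimits_{|k|\le |n|}L^kv_k\ :\ v_k\in E^c,\ |v_k|\le1\Big\}.
$$
The diameter of this set is $O(|n|^d)$. Since $\phi\, T_v=T_{Lv}\,\phi$, for all $n\in\Z$ we have
\begin{equation}\label{drift}
\begin{aligned}
&f^n(x)=T_w\,\phi^n(x)&&\text{with } w\in\K_n,\\
&f^n(T_vx)=T_{w'}f^n(x)&&\text{with } w'\in L^nv+\K_n+\K_n .
\end{aligned}
\end{equation}

For $t\in E^u$ let $\tau_t(x)$ be the point of $\w^u(x)$ with $\pi_u(\tau_tx)=\pi_u(x)+t$. This defines a H\"older continuous action of $E^u$ on $\T^d$, and $f\circ\tau_t=\tau_{Lt}\circ f$. Writing $\tau_t=f^n\tau_{L^{-n}t}f^{-n}$ with $n$ of order $\log|t|$ and using \eqref{drift}, we get
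\begin{equation}\label{logdrift}
|\tau_t(x)-x-t|\le C\log^d(2+|t|)\qquad\text{for all } x\in\R^d.
\end{equation}

For $y=T_vx$, the center holonomy from $\w^u(x)$ to $\w^u(y)$ is the map $\tau_tx\mapsto\tau_ty$. If $\w^c$ is $C^r$, $r\ge1$, then these maps are $C^r$, with uniform bounds for bounded $v$ and $t$. Their derivatives at $x$, denoted by $J(x,v):\E^u_x\to\E^u_y$, form a continuous cocycle over the action $T$.

\subsection{Normal forms}
Let $\chi_i=\log\rho_i$ and let $E^u=E^1\oplus\dots\oplus E^\ell$ be the Lyapunov splitting of $L$. There is a corresponding H\"older $Df$-invariant splitting $\E^u=\E^1\oplus\dots\oplus\E^\ell$. In a suitable metric $Df$ expands $\E^i$ at rates between $e^{\chi_i-\e}$ and $e^{\chi_i+\e}$, where $\e$ is small. We use the notation $E^{<i}$, $\E^{\ge i}$, etc.\ for partial sums.

We give the coordinates in $E^i$ and $\E^i$ the weight $\chi_i$. A polynomial map between such split spaces is called {\em sub-resonance} if its $i$th component has weighted degree at most $\chi_i$; constant terms are allowed. Thus its $i$th component is a linear function of the $i$th variable plus a polynomial in the preceding ones. These maps are closed under composition.

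\begin{theorem}[Normal forms, \cite{KS16}, {\cite[Theorem 4.6]{K}}]\label{NF}
If $f$ is sufficiently $C^1$ close to $L$, then there are $\Ci$ diffeomorphisms $\Psi_x:\w^u(x)\to\E^u_x$, continuous in $x$ in the $\Ci$ topology, such that $\Psi_x(x)=0$, $D_x\Psi_x=\Id$, and the maps
$$
P_x=\Psi_{fx}\circ f\circ\Psi_x^{-1}\quad\text{and}\quad Q_{x,z}=\Psi_z\circ\Psi_x^{-1},\ \ z\in\w^u(x),
$$
are sub-resonance polynomials.
\end{theorem}

We will study the homeomorphisms $G_x:E^u\to\E^u_x$ given by $G_x(t)=\Psi_x(\tau_tx)$. They express the inverse of $\pi_u|_{\w^u(x)}$ in normal form coordinates, and satisfy
\begin{equation}\label{G}
G_{fx}\circ L=P_x\circ G_x\qquad\text{and}\qquad G_{\tau_sx}(t)=Q_{x,\tau_sx}(G_x(s+t)).
\end{equation}
We denote the $\E^i$ component of $G_x$ by $G^i_x$.

\section{Proof of Theorem \ref{main}(1)}\label{P1}

\subsection{Outline of the proof}
We work with $\pi_u$; the results for $\pi_s$ follow by passing to $f^{-1}$. First we show that the drift along the center does not affect exponential rates. We deduce that $f$ has the same unstable exponents as $L$ and that $G_x$ is block triangular. The main step, in Section \ref{Slinear}, is to show that the diagonal blocks are linear. The off-diagonal terms are then estimated directly.

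\subsection{Growth of center holonomies}
The maps
$$\Phi(x)=J(fx,-F_c(x))\circ Df|_{\E^u_x}$$
define a continuous cocycle over $\phi$. Since $f$ commutes with the holonomies, for $w$ as in \eqref{drift} we have
\begin{equation}\label{Phi}
\begin{aligned}
\Phi(T_vx)\,J(x,v)&=J(\phi x,Lv)\,\Phi(x),\\ Df^n|_{\E^u_x}&=J(\phi^nx,w)\,\Phi^n(x).
\end{aligned}
\end{equation}
Let $c(v)=\max_x\log^+\|J(x,v)\|$. This function is subadditive, and $c(L^{\pm1}v)\le c(v)+C$ by \eqref{Phi}.

\begin{lemma}\label{growth}
$\sup\,\{c(w):w\in\K_n\}=o(n)$.
\end{lemma}

\begin{proof}
First we show that $c(v)=o(|v|)$. The cocycle $J$ lifts the action $T$ to the projective bundle $\PP\E^u$. Any ergodic invariant measure $m$ of the lifted action projects to $\nu$ and defines a linear functional
$$
\lambda_m(v)=\int\log\big(|J(x,v)u|/|u|\big)\,dm(x,u).
$$
For a fixed $v$, the Birkhoff averages of the integrand along $T_v$ and the Lyapunov exponents of $J(\cdot,v)$ are invariant under the whole action. So they are constant almost everywhere, and $\lambda_m(v)$ is one of these exponents. Hence there are only finitely many functionals $\lambda_m$.

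By \eqref{Phi} they are permuted by $L$, so $\lambda_m\circ L^N=\lambda_m$ for some $N\ge 1$. Thus $\lambda_m$ vanishes on the generalized eigenspaces of $L^N|_{E^c}$ with eigenvalues other than $1$. The remaining generalized eigenspace is spanned by integer vectors $v$, and for those $T_v=\Id$ on $\T^d$ and $J(x,v)=\Id$. Therefore $\lambda_m=0$.

Suppose that $c(nv)\ge\delta n$ for infinitely many $n$. Then the integral above is at least $\delta$ for some measure invariant under the lift of $T_v$. Moving this measure by the lift of $T_w$ changes the integrand by a coboundary. By averaging we get a measure invariant under the whole action with the same integral, which is impossible. By subadditivity, $c(v)=o(|v|)$.

Now write $L|_{E^c}=SU$, fix $M\in\N$, and let $b=\lceil n/M\rceil$. Since $U^k$ is a polynomial in $k$ of degree less than $d$, Lagrange interpolation gives $U^k=\sum_{j=0}^{d-1}a_j(k)U^{jb}$ with $|a_j(k)|\le C_M$ for $|k|\le n$. So every $w\in\K_n$ has the form $\sum_{j}L^{jb}w_j$ with $|w_j|\le C'_Mn$. Hence $c(w)\le o(n)+Cd^2b$. Since $M$ is arbitrary, the lemma follows.
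\end{proof}

\subsection{Lyapunov exponents and fast foliations}

\begin{proposition}\label{exp}
For all $x$ and $i$, the map $G_x$ takes cosets of $E^{\ge i}$ onto cosets of $\E^{\ge i}_x$. Also, $\|Df^n|_{\E^i}\|\le e^{n\chi_i+o(|n|)}$ as $n\to\pm\infty$.
\end{proposition}

\begin{proof}
By Lemma \ref{growth} and \eqref{Phi}, the Lyapunov exponents of $\Phi$ over $(\phi,\nu)$ are $T$-invariant. So they are constants $\lambda_1<\dots<\lambda_p$. Let
$$
\begin{aligned}
\F_a(x)&=\{u\in\E^u_x:\ \limsup\tfrac1n\log|Df^{-n}u|\le-\lambda_a\},\\
R_a(x)&=\{(t,t'):\ \limsup\tfrac1n\log\dist(f^{-n}\tau_tx,f^{-n}\tau_{t'}x)\le-\lambda_a\}.
\end{aligned}
$$
By the same lemma, at $\nu$-almost every point the spaces $\F_a(x)$ form the fast Oseledets flag of $\Phi$.

We claim that $(t,t')\in R_a(x)$ if and only if $G_x(t)-G_x(t')\in\F_a(x)$. Indeed, suppose that the first nonzero component of this difference lies in $\E^i$. Under backward iteration in normal form coordinates this component evolves linearly. Each later component is contracted faster, up to an error bounded by a multiple of the preceding components. So the $i$th component determines the rate. In particular, $R_a(x)$ is a closed set which depends measurably on $x$.

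If $y=T_vx$, then by \eqref{drift} and Lemma \ref{growth} the holonomy between the local unstable leaves of $f^{-n}x$ and $f^{-n}y$ is bi-Lipschitz with constant $e^{o(n)}$. Thus $R_a(y)=R_a(x)$. By ergodicity of $T$, the set $R_a(x)$ equals a fixed set $R_a$ for all $x$ in a $T$-invariant set $Y$ of full measure.

The maps $\tau_s$ and $f$ permute the center leaves in the same way as $h^{-1}(h(\cdot)+s)$ and $\phi$, so $\tau_sY$ and $fY$ also have full measure. We have $R_a(\tau_sx)=R_a(x)-(s,s)$ and $R_a(fx)=LR_a(x)$. Hence the classes of the equivalence relation $R_a$ are the cosets of a closed $L$-invariant subgroup $V_a$. It is homeomorphic to a vector space, so it is a subspace.

For $x\in Y$ the map $G_x$ takes cosets of $V_a$ onto cosets of a subspace. This is a closed condition, so it holds for all $x$. Thus $\V_a(x)=G_x(V_a)$ is a continuous subbundle. It coincides with $\F_a$ on $Y$, and so it is invariant under $Df$, $J$, and $\Phi$. Each $\E^{\ge i}$ is one of the $\V_a$. We set $V_{p+1}=0$.

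Next we show that
\begin{equation}\label{unif}
\|Df^n|_{\V_a/\V_{a+1}}\|\le e^{n\lambda_a+o(|n|)}\quad\text{as } n\to\pm\infty .
\end{equation}
By Lemma \ref{growth} we may replace $Df$ by $\Phi$. We take $n>0$, as the other case is the same. Let $b_n=\log\|\Phi^n|_{\V_a/\V_{a+1}}\|$. Given $\delta>0$, we choose $N$ with $\int b_N\,d\nu<N(\lambda_a+\delta)$.

A nonzero integer covector does not vanish on $E^c$. By \eqref{distal}, its compositions with $L^k|_{E^c}$ are bounded away from zero. Approximating $b_N\circ h^{-1}$ by a trigonometric polynomial, we find $R$ such that the average of $b_N(T_{L^kv}y)$ over $|v|\le R$ is less than $N(\lambda_a+2\delta)$ for all $k$ and $y$. By subadditivity, the average of $b_n(T_vx)$ over $|v|\le R$ is at most $n(\lambda_a+2\delta)+C$. Finally, $b_n(x)\le b_n(T_vx)+o(n)$ by \eqref{Phi} and Lemma \ref{growth}. This gives \eqref{unif}.

It remains to identify $\lambda_a$. Let $\bar G_x:V_a/V_{a+1}\to\V_a/\V_{a+1}$ be the homeomorphism induced by $G_x$. On these quotients the maps $P$ and $Q$ in \eqref{G} are affine. So for bounded $s$, and for $t$ bounded away from $0$ and $\infty$, \eqref{unif} gives
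$$
|\bar G_x(s+L^{-n}t)-\bar G_x(s)|=e^{-n\lambda_a+o(n)}.
$$
Let $\rho$ be the modulus of an eigenvalue of $L$ on $V_a/V_{a+1}$. We cut a unit segment in the corresponding invariant line or plane into about $\rho^n$ pieces, and the triangle inequality yields $\lambda_a\le\log\rho$.

On the other hand, the unit ball contains at least $C^{-1}|\det L|_{V_a/V_{a+1}}|^n$ disjoint translates of its image under $L^{-n}$. The image of each under $\bar G_x$ contains a ball of radius $e^{-n\lambda_a+o(n)}$. Comparing volumes, we see that $\lambda_a$ is at least the mean of the numbers $\log\rho$. Hence they all equal $\lambda_a$. It follows that $p=\ell$, $\lambda_a=\chi_a$, $V_a=E^{\ge a}$, and $\V_a=\E^{\ge a}$.
\end{proof}

\subsection{Holonomies on a Lyapunov block}
Until the end of Section \ref{Slinear} we fix $i$ and write $E=E^i$, $\E=\E^i$, $\rho=\rho_i$, and $A(x)=Df|_{\E_x}$. By Proposition \ref{exp},
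\begin{equation}\label{one}
\|A^n\|\le\rho^ne^{o(|n|)}\quad\text{as } n\to\pm\infty,
\end{equation}
and $g_x=G^i_x|_E:E\to\E_x$ is a homeomorphism.

For $s\in E^u$ let $H(x,s):\E_x\to\E_{\tau_sx}$ be the $i$th diagonal block of $Q_{x,\tau_sx}$. This is a continuous linear cocycle over the action $\tau$, and $A(\tau_sx)H(x,s)=H(fx,Ls)A(x)$. In particular, $\|H(x,s)^{\pm1}\|$ grows at most polynomially in $s$. By \eqref{G}, for $t\in E$ and $s\in E^u$,
\begin{equation}\label{g}
\begin{aligned}
g_{fx}(Lt)&=A(x)\,g_x(t),\\ g_{\tau_sx}(t)&=H(x,s)\big(G^i_x(s+t)-G^i_x(s)\big).
\end{aligned}
\end{equation}

\begin{lemma}\label{cs}
For $x,y\in\R^d$ with $\pi_u(x)=\pi_u(y)$, the map $K_{x,y}=g_y\circ g_x^{-1}$ is a $C^1$ diffeomorphism, and its derivative is jointly continuous in all variables.
\end{lemma}

\begin{proof}
By \eqref{g}, the map $K_{x,y}$ near $g_x(s)$ coincides with $K_{\tau_sx,\tau_sy}$ near $0$, up to affine changes of coordinates. So it suffices to show that $D_0K_{x,y}$ exists and is continuous in $(x,y)$. We have $K_{x,y}=K_{z,y}\circ K_{x,z}$, where $z=\w^s(x)\cap\w^c(y)$. The map $K_{z,y}$ is a diagonal block of a center holonomy written in normal form coordinates, so it is $C^1$. Thus we may assume that $y\in\w^s(x)$.

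For bounded $t$, the vector $g_x(t)\in\R^d$ is H\"older in $x$. Indeed, the vector $u_n=f^{-n}\tau_tx-f^{-n}x$ has norm at most $\rho^{-n}e^{o(n)}$. Its $\E$ component at $f^{-n}x$, denoted by $u_n'$, differs from $g_{f^{-n}x}(L^{-n}t)$ by $O(|u_n|^2)$. Hence
$$
g_x(t)=A^n(f^{-n}x)\,u_n'+O(\rho^{-n/2}).
$$
The first term is H\"older in $x$ with a fixed exponent and with constant at most $C^n$. To compare $x$ and $x'$ we take $n$ to be a small multiple of $|\log\dist(x,x')|$.

By \eqref{one} the H\"older cocycle $A$ is fiber bunched. So it has continuous linear stable holonomies $\Sigma_{x,y}:\E_x\to\E_y$, which commute with $A$ and are H\"older close to the identity for nearby $x$ and $y$ \cite{KS13}. Given a small $t\ne0$, let $n$ be the first time with $|L^nt|\ge1$. Then $|g_x(t)|\ge\rho^{-n}e^{-o(n)}$, while for some $\beta>0$,
$$
\begin{aligned}
|g_y(t)-\Sigma_{x,y}\,g_x(t)|&\le\|A^n(y)^{-1}\|\cdot|g_{f^ny}(L^nt)-\Sigma_{f^nx,f^ny}\,g_{f^nx}(L^nt)|\\
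&\le\rho^{-n}e^{o(n)}\,\dist(f^nx,f^ny)^\beta .
\end{aligned}
$$
The last factor is exponentially small, and so $D_0K_{x,y}=\Sigma_{x,y}$.
\end{proof}

Let $\Gamma=\{n_u:n\in\Z^d\}$. This group is $L$-invariant, and it is dense in $E^u$ since the center foliation is dense. For $\gamma=n_u$ we have $\pi_u(\tau_\gamma x)=\pi_u(x+n)$. So by Lemma \ref{cs} the maps
$$
K^\gamma_x=g_{\tau_\gamma x}\circ g_x^{-1},\qquad x\in\T^d,\ \gamma\in\Gamma,
$$
are $C^1$. Their derivatives at zero, $D(x,\gamma)$, together with $A$ give a continuous action of the solvable group $\Gamma\rtimes\Z$ on the bundle $\E$.

\subsection{Two invariance lemmas}
Here $\Omega$ is a compact metric space with a continuous action $\tau$ of $E^u$ and a homeomorphism $f$ such that $f\tau_t=\tau_{Lt}f$. We let $\mu$ be a probability measure invariant under both.

The first lemma is a version of the invariance principle \cite{Le,AV}. It has a short direct proof in our setting.

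\begin{lemma}\label{IP}
Let $A$ and $H_t$ be continuous linear lifts of $f$ and of the action $\tau_t$ to a vector bundle $\F$ over $\Omega$. Suppose that $AH_t=H_{Lt}A$ and $\|A^n\|\cdot\|(A^n)^{-1}\|\le e^{o(n)}$. Then any $A$-invariant probability measure $m$ on $\PP\F$ which projects to $\mu$ is invariant under all $H_t$.
\end{lemma}

\begin{proof}
Let $\zeta,\xi_0,\xi_1,\dots$ be independent random variables, where $\zeta$ has law $m$ and each $\xi_j$ is uniform in the unit ball of $E^u$. We set
$$
t=\sum_{j\ge0}L^{-j}\xi_j,\quad t_n=\sum_{j<n}L^{-j}\xi_j,\quad Z=H_{-t}\,\zeta,\quad Z_n=A^nH_{t_n}Z .
$$
Since $Z_n=H_{-L^n(t-t_n)}A^n\zeta$, the pairs $(\xi_n,Z_n)$ and $(\xi_0,Z)$ have the same law. The base point $\omega$ of $Z$ is independent of the sequence $(\xi_j)$, as $\mu$ is $\tau$-invariant.

We fix $\delta>0$ and a large $N$, and measurably partition each fiber of $\PP\F$ into at most $e^{C\delta N}$ cells of diameter at most $e^{-\delta N}$. Let $Y$ be the label of the cell containing $Z$, and let $X_n=(Y,\omega,\xi_0,\dots,\xi_{n-1})$. The chain rule for mutual information gives
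$$
\sum_{n<N}I(\xi_n;X_n)=\sum_{n<N}I(\xi_n;Y\mid\omega,\xi_0,\dots,\xi_{n-1})\le C\delta N .
$$
So $I(\xi_n;X_n)\le C\delta$ for some $n<N$. Also, $X_n$ determines $Z_n$ up to an error $e^{-\delta N+o(N)}$. By Pinsker's inequality, for any continuous functions $a$ and $b$ the covariance of $a(\xi_n)$ and $b(Z_n)$ is $O(\sqrt\delta)+o(1)$ as $N\to\infty$. Hence $\xi_0$ and $Z$ are independent.

Let $m'$ be the law of $H_{\xi_0-t}\,\zeta$. The law of $Z$ given $\xi_0=s$ is $(H_{-s})_*m'$, so $m'$ is $H$-invariant. Then so are the measures $A^{-n}_*m'$, and they converge to $m$.
\end{proof}

The second lemma has no analog for hyperbolic $L$. Its proof follows the classical argument of Pisot on fractional parts of powers.

\begin{lemma}\label{pisot}
Let $\sigma\in L^2(\mu)$ satisfy $\sum_{n\ge0}\|\sigma\circ\tau_{L^n\gamma}-\sigma\|_{L^2}^2<\infty$ for all $\gamma\in\Gamma$. Then $\sigma$ is $\tau$-invariant.
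\end{lemma}

\begin{proof}
Let $\varsigma$ be the spectral measure of $\sigma$ on the dual of $E^u$, so that
$$\|\sigma\circ\tau_t-\sigma\|^2=\int|e^{2\pi i\xi(t)}-1|^2\,d\varsigma(\xi).$$
We extend each $\xi$ by zero on $E^s\oplus E^c$. By the assumption, for $\varsigma$-almost every $\xi$ we have $\xi L^n=m_n+\epsilon_n$, where $m_n$ are integer covectors and $\epsilon_n\to0$.

For large $n$ this forces $m_{n+1}=m_nL$ and $\epsilon_{n+1}=\epsilon_nL$. By \eqref{distal}, $\epsilon_n$ then vanishes on $E^c\oplus E^u$. So $m_n$ vanishes on $E^c$, and $m_n=0$ by density of the center foliation. Thus $\xi L^n=\epsilon_n$ vanishes on $E^u$, that is, $\xi=0$.
\end{proof}

\subsection{Linearity of the diagonal blocks}\label{Slinear}

\begin{proposition}\label{linear}
For every $x$ the map $g_x$ is linear, and $g_{\tau_sx}=H(x,s)\,g_x$ for all $s\in E^u$.
\end{proposition}

\begin{proof}
{\em Step 1: a maximal flag.}
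We call a subspace $V\subset E$ {\em straight at $x$} if $g_x(V)$ is a linear subspace and $g_{\tau_sx}(V)=H(x,s)g_x(V)$ for all $s\in E^u$. By \eqref{g}, $g_x$ then takes cosets of $V$ onto cosets of $g_x(V)$. Straightness is a closed condition, preserved by $(x,V)\mapsto(\tau_sx,V)$ and by $(x,V)\mapsto(fx,LV)$.

Among all points $x$ and all flags $0=V_0\subsetneq\dots\subsetneq V_p=E$ straight at $x$, we choose one with the largest $p$. The pairs consisting of a point and a flag of the same dimensions straight at that point form a compact space. The solvable group $E^u\rtimes\Z$ acts on it and preserves a probability measure $\mu_0$.

We write $L|_E=\rho SU$ as in Section \ref{prelim}. For any subspace $V$, all limit points of $L^nV$ are $U$-invariant, as one sees in Pl\"ucker coordinates. By Poincar\'e recurrence, the flags in the support of $\mu_0$ are $U$-invariant.

Let $\Omega$ be the set of $\omega=(x,e)$, where $e=(e_1,e_2,\dots)$ is an orthonormal basis of $E$ adapted to a flag $(V_a)$ with $(x,(V_a))\in\mathrm{supp}\,\mu_0$. We set $f\omega=(fx,Se)$ and $\tau_t\omega=(\tau_tx,e)$. Using Haar measure on the adapted bases, we lift $\mu_0$ to an invariant measure $\mu$ with full support in $\Omega$. Since $\tau$ does not change $e$, the maps $\omega\mapsto\tau_{se_j}\omega$ also preserve $\mu$.

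We let $\V_a(\omega)=g_x(V_a)$. These continuous bundles over $\Omega$ are invariant under $A$, $H$, and $D$. We write $g_\omega$ for the maps induced by $g_x$ on the subquotients of the flag. We will use the following fact.

\vskip.1cm
\noindent$(*)$\ {\em If $g_\omega$ is linear on $V_b/V_a$ for all $\omega\in\Omega$, then $g_{\tau_s\omega}=H(\omega,s)g_\omega$ on $V_b/V_a$ for all $\omega$ and all $s\in E^u$.}
\vskip.1cm

Indeed, let $X(\omega,s)=g_\omega^{-1}H(\omega,s)^{-1}g_{\tau_s\omega}-\Id$. Then
$$L^{-n}X(\omega,s)L^n=X(f^{-n}\omega,L^{-n}s)\to0$$
by continuity. So $U^{-n}XU^n\to0$, and $X=0$ by \eqref{distal}.

\vskip.1cm
{\em Step 2: the flag is complete.}
Suppose that $\F=\V_a/\V_{a-1}$ has dimension at least two. By amenability of $\Gamma\rtimes\Z$, there is a measure $m$ on $\PP\F$ which projects to $\mu$ and is invariant under $A$ and $D$. By \eqref{one} and Lemma \ref{IP} it is also invariant under $H$. Hence for almost every $\omega$ the conditional measure $m_\omega$ is preserved by the linear maps
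$$
M_\gamma(t)=H(\omega,t+\gamma)^{-1}D(\tau_t\omega,\gamma)\,H(\omega,t),\qquad\gamma\in\Gamma .
$$
This holds for almost all $t\in E^u$ by Fubini's theorem, and so for all $t$ by continuity. We fix such $\omega$ and set
$$\hat g_t=H(\omega,t)^{-1}g_{\tau_t\omega}:V_a/V_{a-1}\to\F_\omega.$$
By \eqref{g}, for $s\in V_a$ we have
\begin{equation}\label{ghat}
\hat g_{t+s}(r)=\hat g_t(s+r)-\hat g_t(s),
\end{equation}
and the derivative of the $C^1$ map $\hat g_{t+\gamma}\circ\hat g_t^{-1}$ at $\hat g_t(s)$ is $M_\gamma(t+s)$.

Suppose that the stabilizer of $m_\omega$ in $PGL(\F_\omega)$ is not compact. By Furstenberg's lemma \cite[Section 3.2]{Z}, $m_\omega$ is supported on a union of two proper subspaces. Among the subspaces of positive measure and of least dimension, those of maximal measure form a finite set. The maps $M_\gamma(t)$ permute this set, and by continuity the permutation does not depend on $t$. So for $\gamma$ in a finite index subgroup of $\Gamma$, all $M_\gamma(t)$ preserve some subspace $0\ne\U\ne\F_\omega$.

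Then the partition of $V_a/V_{a-1}$ into $\hat g_t$-preimages of the cosets of $\U$ does not change when $t$ is replaced by $t+\gamma$. The subgroup is dense in $E^u$, so the partition is independent of $t$. By \eqref{ghat} it is translation invariant, so it consists of the cosets of a subspace. This gives a subspace strictly between $V_{a-1}$ and $V_a$ which is straight at $x$, contrary to maximality of $p$.

Thus the stabilizer is compact and preserves a conformal structure. A conformal $C^1$ diffeomorphism of $\R^k$, $k\ge2$, is a similarity. This is elementary for $k=2$, and is Liouville's theorem \cite{Ha} for $k\ge3$. So $\hat g_t\circ\hat g_0^{-1}$ is a linear similarity for $t\in\Gamma$, and by density for all $t$.

By \eqref{ghat}, $\hat g_0$ conjugates the translations to a commutative simply transitive group of similarities. Its nontrivial elements have no fixed points, so they are isometries. Each of them commutes with a transitive group of isometries, so it has constant displacement and is a translation. Hence $\hat g_0=g_\omega$ is linear.

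By continuity this holds for all $\omega\in\Omega$. Then by $(*)$ every subspace between $V_{a-1}$ and $V_a$ is straight, again contrary to maximality. We conclude that $\dim V_a=a$ for all $a$.

\vskip.1cm
{\em Step 3: $g_\omega$ is linear on each $V_a/V_{a-1}$.}
We work in this quotient, where $g_\omega$ is monotone. For $t>0$ let
$$
\beta(t)=\int\log\big(|g_\omega(te_a)|/t\big)\,d\mu .
$$
By \eqref{one} we have $\int\log|A|\,d\mu=\log\rho$, so \eqref{g} gives $\beta(\rho t)=\beta(t)$. The function $s\mapsto\int\log|H(\omega,se_a)|\,d\mu$ is additive and grows at most logarithmically, so it is zero. For $s,t>0$,
$$
|g_\omega((s+t)e_a)|=|g_\omega(se_a)|+|H(\omega,se_a)^{-1}g_{\tau_{se_a}\omega}(te_a)| .
$$
Strict concavity of the logarithm now yields
$$
\beta(s+t)\ge\tfrac{s}{s+t}\,\beta(s)+\tfrac{t}{s+t}\,\beta(t),
$$
with equality only if $g_\omega(se_a)=\frac{s}{s+t}\,g_\omega((s+t)e_a)$ for all $\omega$.

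The continuous function $\beta$ attains its minimum at arbitrarily large points, and equality must hold whenever $s+t$ is such a point. So each $g_\omega$ is linear on the positive half-line, and by \eqref{g} on the whole line.

\vskip.1cm
{\em Step 4: $g_\omega$ is linear on each $V_b/V_{a-1}$.}
We use induction on $b-a$, starting from Step 3. Let $b>a$, and suppose that $g_\omega$ is linear on $V_{b-1}/V_{a-1}$ and on $V_b/V_a$. By $(*)$ and \eqref{g}, in the quotient $V_b/V_{a-1}$ we have
\begin{equation}\label{add}
g_\omega(s+t)=g_\omega(s)+g_\omega(t)\quad\text{for } s\in V_b\text{ and }t\in V_{b-1}.
\end{equation}
So in the bases $(e_j)$ and $(g_\omega(e_j))$, $a\le j\le b$, the map $g_\omega$ has the form $t\mapsto t+\psi_\omega(t_b)e_a$, where $\psi_\omega:\R\to\R$ is continuous. Since $K^\gamma$ is $C^1$, for each $\gamma\in\Gamma$ the functions $u_\omega=\psi_{\tau_\gamma\omega}-\psi_\omega$ are Lipschitz on bounded intervals, uniformly in $\omega$.

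Let $\Delta_r\psi(s)=\psi(s+r)-\psi(s)$ and $\sigma_r(\omega)=\Delta_r^2\psi_\omega(0)$. Equivalently,
$$g_\omega(2re_b)-2g_\omega(re_b)=\sigma_r(\omega)\,g_\omega(e_a).$$
By \eqref{add}, the left side does not change if we add a vector of $V_{b-1}$ to $e_b$. Since $Le_j=\rho Se_j$ modulo $SV_{j-1}$, \eqref{g} and $(*)$ give
$$
\sigma_{\rho r}(f\omega)=\rho\,\sigma_r(\omega)\qquad\text{and}\qquad\sigma_r(\tau_{se_b}\omega)=\Delta_r^2\psi_\omega(s).
$$
Therefore
$$
(\sigma_r\circ\tau_{L^n\gamma}-\sigma_r)(f^n\tau_{se_b}\omega)=\rho^n\Delta^2_{\rho^{-n}r}u_\omega(s).
$$
We have $\sum_n\rho^{2n}|e^{i\xi\rho^{-n}r}-1|^4\le C_r\,\xi^2$. So Plancherel's theorem, applied to a cutoff of $u_\omega$, shows that
$$\sum_{n\ge0}\int_0^1|\rho^n\Delta^2_{\rho^{-n}r}u_\omega(s)|^2ds$$
is bounded uniformly in $\omega$. Integrating in $\omega$ and using invariance of $\mu$, we see that $\sigma_r$ satisfies the assumption of Lemma \ref{pisot}.

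Thus $\sigma_r$ is $\tau$-invariant, and $\Delta_r^3\psi_\omega=0$ for all $r$ and $\omega$. So $\psi_\omega$ is a polynomial of degree at most two, and $\sigma_r(\omega)=r^2\sigma_1(\omega)$. Then $\sigma_1\circ f=\rho^{-1}\sigma_1$, and boundedness gives $\sigma_1=0$. Hence $g_\omega$ is linear.

\vskip.1cm
{\em Step 5: passing to all points.}
We have shown that $g_z$ is linear for all $z$ in some unstable leaf in $\R^d$. For any $y\in\R^d$ this leaf contains a unique point $z$ with $\pi_u(z)=\pi_u(y)$, and $z$ depends continuously on $y$. By Lemma \ref{cs}, $g_y=K_{z,y}\circ g_z$ is $C^1$, and $C(y)=D_0g_y$ is invertible and continuous on $\T^d$.

Since $C(fy)L=A(y)C(y)$, the proof of $(*)$ shows that $C(\tau_sy)=H(y,s)C(y)$. Then by \eqref{g} the derivative of $g_y$ at any $s\in E$ equals $H(y,s)^{-1}C(\tau_sy)=C(y)$. So $g_y=C(y)$.
\end{proof}

\subsection{The leaf conjugacy is $C^{1+\alpha}$}\label{C1a}
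We denote the linear map $g_x$ for the $i$th block by $C_i(x)$. Propositions \ref{exp} and \ref{linear} and \eqref{g} give
\begin{equation}\label{tri}
G^i_x(t)=C_i(x)\big(t_i+u^i_x(t_{<i})\big),
\end{equation}
where $u^i_x:E^{<i}\to E^i$ is continuous. So the $i$th component of $G_x^{-1}(y)$ has the form $C_i(x)^{-1}y_i+\theta_x(y_{<i})$. By \eqref{G}, for $y\in\E^{<i}_x$,
$$
\theta_x(y)=L^{-1}\theta_{fx}(P^{<i}_x(y))+L^{-1}C_i(fx)^{-1}P^i_x(y).
$$
The last term is $O(|y|^2)$, since $D_0P_x$ preserves the splitting. Also, $|P^{<i}_x(y)|\le e^{\chi_{i-1}+2\e}|y|$ in a small ball.

We take $\alpha\in(0,1)$ with $(1+\alpha)(\chi_{i-1}+2\e)<\chi_i$ for all $i>1$. We iterate the equation $n$ times, where $e^{n(\chi_{i-1}+2\e)}|y|$ is comparable to the radius of that ball. This gives
$$
|\theta_x(y)|\le C\sum_{k=0}^n\|L^{-k}|_{E^i}\|\,\big(e^{k(\chi_{i-1}+2\e)}|y|\big)^{1+\alpha}\le C'|y|^{1+\alpha}.
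$$
So at every point $\pi_u|_{\w^u}$ has an invertible derivative, with a uniform remainder of order $1+\alpha$. Hence $\pi_u$ is uniformly $C^{1+\alpha}$ along $\w^u$. It is constant along $\w^{cs}$, and so it is $C^{1+\alpha}$ by Journ\'e's lemma \cite{J}. The same holds for $\pi_s$.

The kernel of $D\pi$ is $\E^c$, which is transverse to $E^s\oplus E^u$. Thus $Dh$ is invertible, and $h$ is a $C^{1+\alpha}$ diffeomorphism. This proves part (1).

\section{Proof of Theorem \ref{main}(2)}\label{P2}

\subsection{Outline of the proof}
We will show that the maps $u^i_x$ in \eqref{tri} are polynomials. Their finite differences of high order are continuous functions of $x$, which turn out to be constant along a fast unstable foliation. We do not know that this foliation is minimal, even when the linear one is. The following lemma serves as a substitute.

\subsection{Invariant functions}
The use of valuations in the proof below is in the spirit of \cite{BG}.

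\begin{lemma}\label{top}
Let $W\subset\R^d$ be a subspace with dense projection to $\T^d$. Let $\tau$ be a continuous action of $W$ on $\R^d$ which commutes with integer translations and satisfies \eqref{logdrift}. Then every continuous $\tau$-invariant function $b:\T^d\to\R$ is constant.
\end{lemma}

\begin{proof}
Otherwise we choose $\min b<c_0<\dots<c_d<\max b$ and set $U_j=\{x\in\R^d:b(x)<c_j\}$. These open sets are invariant under $\tau$ and $\Z^d$. Their singular chains and homology groups with rational coefficients are modules over $\Lambda=\Q[\Z^d]=\Q[z_1^{\pm1},\dots,z_d^{\pm1}]$.

\vskip.1cm
{\em Step 1: for any cycle $y$ in $U_j$, $j<d$, the submodule $\Lambda[y]$ of $H_*(U_{j+1})$ is finite dimensional over $\Q$.}

Let $Z_R$ be the set of $n\in\Z^d$ with $|n|\le R$ and $\dist(n,W)\le\sqrt d$. For such $n$ we take the nearest point $w\in W$. The cycle $y+n$ is homologous in $U_j$ to $\tau_{-w}(y+n)$, which lies in a cube of size $C\log^dR$ centered at $0$.

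For a fixed sufficiently fine periodic cubical grid, the union of the cells meeting $U_j$ is contained in $U_{j+1}$. Its part in the large cube has $O(\log^{d^2}R)$ cells. So the classes $z^n[y]$, $n\in Z_R$, span a space of dimension $O(\log^{d^2}R)$.

Suppose that $\Lambda[y]\cong\Lambda/\mathrm{Ann}[y]$ is infinite dimensional. Then this ring has a quotient which is a domain of transcendence degree one, and some $z_k$ is transcendental in it. The $z_k$-adic valuation of $\Q(z_k)$ extends to a discrete valuation $\mathrm{val}$ of the field of fractions.

The integer linear form $n\mapsto\mathrm{val}(z^n)$ is nonzero, so it does not vanish on $W$. Hence it takes at least $C^{-1}R$ values on $Z_R$. Elements with distinct valuations are linearly independent over $\Q$, and we get a contradiction for large $R$.

\vskip.1cm
{\em Step 2: a chain of top dimension in $U_d$.}
For nonzero polynomials $p=(p_1(z_1),\dots,p_d(z_d))$, let $K(p)$ be the Koszul complex. It has a free $\Lambda$-basis $e_I$, $I\subset\{1,\dots,d\}$, and $\partial e_I=\sum_{k\in I}\pm p_k\,e_{I\setminus k}$.

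By induction on $q$ we construct a tuple $p$ and a $\Lambda$-linear chain map $\iota$ from the part of $K(p)$ of degree at most $q$ to $C_*(U_q)$. For $q=0$ we take $p_k=z_k-1$ and send $e_\emptyset$ to a point of $U_0$.

Given $p$ and $\iota$, the chains $\iota(\partial e_I)$ with $|I|=q+1$ are cycles in $U_q$. By Step 1, for each $k$ there is a nonzero polynomial $r_k(z_k)$ which annihilates all their classes in $H_q(U_{q+1})$. We replace $p_k$ by $p_kr_k$ and $\iota(e_I)$ by $(\prod_{k\in I}r_k)\,\iota(e_I)$. This is again a chain map. The cycle $\iota(\partial e_I)$ with $|I|=q+1$ gets multiplied by $\prod_{k\in I}r_k$, so it now bounds in $U_{q+1}$. Thus $\iota$ extends to degree $q+1$.

We end with a chain map $\iota:K(p)\to C_*(U_d)$, where $p_k=(z_k-1)s_k(z_k)$ and $s_k\ne0$.

\vskip.1cm
{\em Step 3: contradiction.}
Another chain map $\iota_0:K(p)\to C_*(\R^d)$ sends $e_I$ to $\prod_{k\in I}s_k$ times the triangulated face $[0,1]^I$ of the unit cube. Since $K(p)$ is free and $\R^d$ is acyclic, there is a $\Lambda$-linear chain homotopy $\eta$ between $\iota_0$ and $\iota$. So for the top generator $e$ we have
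$$\iota_0(e)-\iota(e)=\partial\eta(e)+\eta(\partial e).$$

We take $x\in(0,1)^d$ outside $U_d$ and a cocycle $\vartheta$ representing the orientation class in $H^d(\R^d,\R^d\setminus x)$. Then $\Theta(c)=\sum_n\vartheta(z^{-n}c)\,z^n$ is a $\Lambda$-linear map from $d$-chains to $\Lambda$. It vanishes on boundaries and on chains in $U_d$, and it equals $\pm1$ on the unit cube. Applying $\Theta$ to the last equation, we find that $\prod_ks_k$ lies in the ideal $(p_1,\dots,p_d)$. This is false, since each $s_k$ is nonzero in $\Q[z_k^{\pm1}]/(p_k)$.
\end{proof}

\subsection{Smoothness along the unstable leaves}
We prove by induction on $i$ that $G^i_x$ is a polynomial of weighted degree at most $\chi_i$. For $i=1$ this is \eqref{tri}. Suppose that it holds for all smaller indices, and write $u_x=u^i_x$. Then \eqref{G} and Proposition \ref{linear} give
\begin{equation}\label{mod}
u_{fx}(Lt)\equiv L\,u_x(t)\qquad\text{and}\qquad u_{\tau_sx}(t)\equiv u_x(t+s_{<i}),
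\end{equation}
modulo polynomials in $t$ of weighted degree at most $\chi_i$.

We may assume that $r$ is finite, and set $r=1$ if $\kappa(L)=1$. We fix an integer $k>\max\{r,\chi_\ell/\chi_1\}$, so that differences of order $k$ annihilate these polynomials. For $s\in E^{<i}$ we define a continuous function on $\T^d$ by $b_s(x)=\Delta^k_su_x(0)$. By \eqref{mod},
\begin{equation}\label{b}
b_{Ls}(fx)=L\,b_s(x)\qquad\text{and}\qquad b_s(\tau_tx)=\Delta_s^ku_x(t_{<i}).
\end{equation}

Let $j$ be the index with $\rho_j=\rho_*$, and let $W=E^{\ge j}$. We claim that each $b_s$ is invariant under $\tau_w$ for all $w\in W$. For $w\in E^{\ge i}$ this is clear from \eqref{b}. This covers the case $\kappa(L)=1$, where $j=\ell$. It remains to consider $w\in W\cap E^{<i}$ when $r>\kappa(L)$, that is, when $r\chi_j>\chi_\ell$.

Let $y=T_vx$ with $|v|\le1$. The map $G_y\circ G_x^{-1}$ is a center holonomy, so it is $C^r$. By \eqref{tri}, for $t\in E^{<i}$ its $i$th component at the point $G^{<i}_x(t)\in\E^{<i}_x$ equals $C_i(y)(u_y(t)-u_x(t))$. Since $G_x^{<i}$ is a polynomial, $u_y-u_x$ is $C^r$, uniformly on bounded sets. Hence $|b_s(y)-b_s(x)|\le C|s|^r$ for small $s$, and by \eqref{b},
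$$
|b_w(f^ny)-b_w(f^nx)|\le C\,\|L^n|_{E^i}\|\,|L^{-n}w|^r\le e^{n(\chi_i-r\chi_j)+o(n)} .
$$
This bound decays exponentially.

Now take any two points in one center leaf. By \eqref{drift}, their images under $f^{-n}$ are joined by polynomially many unit steps along the center. So $b_w$ takes the same value at the two points, and by density of the center leaves it is constant. By \eqref{b} this means that $\Delta_w^{k+1}u_x=0$.

For any $s$, the sequence $b_s(\tau_{nw}x)=\Delta_s^ku_x(nw)$ is then polynomial in $n$. It is also bounded, so it is constant. This proves the claim.

If $j=1$, the claim says that $b_s$ is $\tau$-invariant. If $j>1$, then by \eqref{kappa} every irreducible factor of the characteristic polynomial has a root of modulus at least $\rho_j$. The annihilator of $W$ is an invariant subspace on which all eigenvalues have smaller modulus, so it contains no nonzero integer covector. Thus $W$ has dense projection to $\T^d$, and $b_s$ is constant by Lemma \ref{top}.

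In both cases \eqref{b} gives $\Delta_s^{k+1}u_x=0$ for all $s$, so $u_x$ is a polynomial of degree at most $k$. Its coefficients are continuous in $x$. Let $u_x^\chi$ be its part of weighted degree $\chi>\chi_i$. By \eqref{mod} we have $u^\chi_{f^{-n}x}=L^{-n}\circ u_x^\chi\circ L^n$, which is unbounded unless $u_x^\chi=0$. This completes the induction.

Thus $G_x$ and $G_x^{-1}$ are polynomials of bounded degree which depend continuously on $x$. So $\pi_u$ is uniformly $\Ci$ along $\w^u$. Similarly, $\pi_s$ is uniformly $\Ci$ along $\w^s$, and hence $h$ is uniformly $\Ci$ along both foliations.

Suppose that $\w^c$ has uniformly $C^q$ leaves. Then so does $\w^{cs}$, by Journ\'e's lemma applied to its leaves as graphs over $E^s\oplus E^c$. Another application of that lemma shows that $\pi_u$ is $C^q$, and the same holds for $\pi_s$. Since $Dh$ is invertible, $h$ is a $C^q$ diffeomorphism. This completes the proof of Theorem \ref{main}.

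\section{Proofs of Theorem \ref{conj} and Corollary \ref{symp}}\label{Pconj}

\subsection{The center component of a conjugacy}
Let $\hat h\circ f=L\circ\hat h$. Composing $\hat h$ with an affine map commuting with $L$, we may assume that $\hat h-\Id$ is periodic and that the equation holds on $\R^d$. Then $\hat h=\pi+\psi$, where $\psi:\R^d\to E^c$. By \eqref{distal}, $\psi$ is constant along $\w^s$ and $\w^u$, and the stable and unstable sets of points are exactly the leaves of these foliations.

By Pesin's stable manifold theorem, the center exponents of all invariant measures are therefore zero. As in \cite[Sections 3.4 and 4.1]{GKS}, this has three consequences. The center leaves are uniformly $\Ci$ \cite{HPS}. The derivatives of $f^n$ of each order along them grow subexponentially \cite{Schr,LW}. The local stable and unstable holonomies between them are uniformly $\Ci$ \cite{PSW}.

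\begin{proposition}\label{center}
The map $\psi$ is $\Ci$ and $D\psi|_{\E^c}$ is invertible. No regularity of $\w^c$ is assumed here.
\end{proposition}

The proof combines Herman's averaging \cite{He} with a pigeonhole argument similar to the volume argument in \cite{RH}.

\begin{proof}
We use $x_c$ as a coordinate on each center leaf. For $t\in E^s\oplus E^u$ let $\sigma_t(x)=\hat h^{-1}(\hat h(x)+t)$. On a center leaf this is a composition of a stable and an unstable holonomy. Each of them is conjugate to a local holonomy by $O(\log|t|)$ iterates of $f$. So the leafwise derivatives of $\sigma_t$ of each order are $O((2+|t|)^\e)$ for every $\e>0$.

Let $\psi_R(x)$ be the average of $(\sigma_tx)_c$ over $|t|\le R$. We write $a\lesssim b$ if $a\le C_\e R^\e b$ for every $\e>0$. The leafwise derivatives of $\psi_R$ of each order are $\lesssim1$. We have
$$(\sigma_tx)_c=\psi(x)+u(\hat h(x)+t),$$
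where $u=(\hat h^{-1}-\Id)_c$ is continuous and periodic. Since $L$ is ergodic, $E^s\oplus E^u$ has dense projection to $\T^d$. So $\psi_R$ converges uniformly to $\psi$ plus a constant. Also, $|\psi_R(x)-x_c|\le M$ for some $M\ge1$ independent of $R$.

The group $\Z^d$ acts on each center leaf by $S_n(x)=\sigma_{-n_s-n_u}(x+n)$. For $|n|\le R^{1/2}$ the map $S_n$ is bi-Lipschitz with constant $\lesssim1$, and
\begin{equation}\label{almost}
\psi_R\circ S_n=\psi_R+n_c+O(R^{-1/2}).
\end{equation}
By Katznelson's lemma \cite{Kz}, the subspace $E^s\oplus E^u$ is Diophantine. So there is $N_0$ such that for small $\eta$ the vectors $n_c$ with $|n|\le\eta^{-N_0}$ are $\eta$-dense in the unit ball of $E^c$.

We let $k=\dim E^c$ and $r=R^{-\delta}$, where $\delta>0$ is small and $R$ is large. We fix a unit ball $B$ in a center leaf. The $\psi_R$-image of a ball of radius $2M$ contains a ball of radius $M$. So $|\det D\psi_R(x_0)|\ge2^{-k}$ for some $x_0$ within $2M$ of the center of $B$. Then $\psi_R$ is bi-Lipschitz on $B(x_0,r^{1/2})$ with constant $\lesssim1$.

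We claim that the points $S_nx_0$ with $|n|\le R^{1/2}$ are $r$-dense in $B$. Let $e$ be a coordinate vector in $E^c$, let $N=\lceil r^{-4k}\rceil$, and let $s=r^3/N$. For $0\le j\le N$ we choose $n_j$ with
$$|(n_j)_c-jse|\le sr\quad\text{and}\quad |n_j|\le(sr)^{-N_0}.$$
The points $S_{n_j}x_0$ lie at a bounded distance from $x_0$, so two of them are $O(r^4)$ apart. The difference $n$ of the two corresponding vectors satisfies $|S_nx_0-x_0|\lesssim r^4$ and $n_c=ae+O(sr)$, where $s\le a\le r^3$.

Doing this for each $e$, we get $n^1,\dots,n^k$ whose center components form an almost orthogonal basis with lengths at most $2r^3$. The maps $S_{\pm n^i}$ take $B(x_0,r)$ into $B(x_0,r^{1/2})$.

Consider the integer combinations $n$ of $n^1,\dots,n^k$ with $|n_c|\le r^{3/2}$. They satisfy $|n|\le r^{-N_1}$, where $N_1$ depends only on $L$. Adding one generator at a time, and using \eqref{almost} and the bi-Lipschitz property of $\psi_R$, we see that all these $S_nx_0$ lie in $B(x_0,r)$. By \eqref{almost} again, every point of $B(x_0,r^2)$ is at distance $\lesssim r^3$ from one of them.

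We apply $S_m$ with $|m|\le R^{1/2}$. Then every point of $B(S_mx_0,r^{5/2})$ is at distance $\lesssim r^3$ from some $S_{m+n}x_0$. Following a segment from $x_0$ in steps of length $r^{5/2}/2$, we approximate any point of $B$ by some $S_mx_0$ with $|m|\le r^{-N_1-3}$. For small $\delta$ this is at most $R^{1/2}$, and the claim follows.

By \eqref{almost}, $\psi_R-\psi_{2R}$ is constant up to $O(R^{-1/2})$ on this $r$-dense set, so its oscillation on $B$ is $\lesssim r$. By interpolation, its leafwise derivatives of each order are $O(R^{-\delta/2})$, uniformly on $\T^d$. Summing over $R=2^j$, we conclude that $\psi$ is uniformly $\Ci$ along $\w^c$. It is constant along $\w^s$ and $\w^u$, so it is $\Ci$ by Journ\'e's lemma.

The set where $D\psi|_{\E^c}$ is invertible is open, and it is nonempty by Sard's theorem. Since $\psi\circ\sigma_t=\psi$, it is invariant under the minimal action $\sigma$. So it is all of $\T^d$.
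\end{proof}

\subsection{Proof of Theorem \ref{conj}}
Since the center leaves are uniformly $\Ci$, Theorem \ref{main}(2) shows that $\pi$ is a $\Ci$ submersion with $\ker D\pi=\E^c$. By Proposition \ref{center}, $\hat h=\pi+\psi$ is $\Ci$ and has invertible derivative.

\subsection{Proof of Corollary \ref{symp}}
By Proposition \ref{center}, the bundle $\E^s\oplus\E^u=\ker D\psi$ is $\Ci$. As observed in \cite[Section 4.1]{GKS}, invariance of the symplectic form implies that $\E^c$ is the symplectic orthogonal of this bundle. So $\w^c$ is a $\Ci$ foliation, and Theorem \ref{conj} applies.

\section{Proof of Proposition \ref{sharp}}\label{Psharp}

\subsection{Proof of (a)}
We use the construction of de la Llave \cite{dlL}. Since $L$ is ergodic, there is a factor $p$ with $\rho(p)=\rho_*<\rho_\ell$. We take an integer covector $m\ne0$ with $m\,p(L)=0$. The covectors $mL^k$ vanish on $E^\ell$ and are bounded on $E^c$, and their norms are comparable to $\rho_*^k$ for $k\ge 0$. For $0\neq e\in E^\ell$ and small $\delta\ne 0$, we set
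$$f(x)=Lx+\delta\cos(2\pi mx)\,e.$$
This diffeomorphism preserves volume. We have $h=\Id+u$ and $h^{-1}=\Id-u$, where
$$
u(x)=\delta\sum\nolimits_{k\ge0}\cos(2\pi mL^kx)\,L^{-k-1}e .
$$
The function $u$ is $C^r$ for all $r<\kappa(L)$, and it is uniformly $\Ci$ along $E^c$. This gives the stated properties of $\w^c$.

The Fourier coefficient of $u$ at $mL^k$ has norm at least $C^{-1}\rho_\ell^{-k}$, so $h$ is not $\Ci$. If $f$ were $\Ci$ leaf conjugate to $L$, then $\w^c$ would be $\Ci$, and so would $h$ by Theorem \ref{main}. We note that $h$ is a conjugacy here, so the threshold in Theorem \ref{conj} cannot be lowered either.

\subsection{Proof of (b) and (c)}
Let $B$ be the companion matrix of $t^4-t^3-t^2-t+1$. It is irreducible, and its eigenvalues are $\lambda>1$, $\lambda^{-1}$, and a pair on the unit circle. So $L=B\times\Id$ on $\T^4\times\T^1$ has dense center foliation and $\kappa(L)=1$. Let $e$ be an eigenvector for $\lambda$.

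Let $q$ be a circle diffeomorphism close to the identity with $q(0)=0$ and $q'(0)>1$. Let $a\ne0$ be a smooth function supported in an open interval $I$ near $0$ whose iterates under $q$ are pairwise disjoint. For a smooth function $b$ on $\T^4$ we set
$$
f(x,\theta)=\big(Bx+\delta\,a(\theta)\,b(x)\,e,\ q(\theta)\big).
$$
Then $\pi_s=x_s$, and
$$
\pi_u(x,\theta)=x_u+\delta\lambda^{-k-1}a(q^k\theta)\,b(B^kx)\,e\quad\text{for }\theta\in q^{-k}(I),\ k\ge0,
$$
while $\pi_u=x_u$ for all other $\theta$.

For (b) we take $b(x)=\cos2\pi x_1$. Then $h-\Id$ has Lipschitz constant $O(\delta)$, so $\w^c$ has bi-Lipschitz charts. The derivative of $\pi_u-x_u$ in the direction $e$ vanishes at $\theta=0$, but its norm has the same positive maximum over each $q^{-k}(I)$. So $h$ is not $C^1$. By Theorem \ref{main}(1), $\w^c$ is not $C^1$, and hence no leaf conjugacy is a $C^1$ diffeomorphism.

For (c) we take $b=1$. Then $\pi_u=x_u+u(\theta)e$, and $u$ is $C^1$ since $\max q'<\lambda$. So $\w^c$ is a $C^1$ foliation. The zeros of $u$ accumulate at $0$, while $|u|$ takes values comparable to $\lambda^{-k}$ at distance comparable to $q'(0)^{-k}$ from $0$. Hence $u$ is not $\Ci$, and neither are the center leaves $\{\pi=\mathrm{const}\}$.

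\end{document}
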